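\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[The Calabi--Yau condition is not a derived invariant]{The Calabi--Yau condition is not a derived invariant in any positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
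\thanks{Mathematics subject classification 14J32; 14F08; 14G17}

\begin{abstract}
In every positive characteristic we construct a smooth projective variety $X$ with trivial canonical bundle and $H^i(X,\OO_X)=0$ for $0<i<\dim X$, together with a derived equivalent smooth projective variety $Y$ such that $h^i(Y,\OO_Y)=1$ for all $0\le i\le\dim Y$. In characteristics $2$ and $5$ we obtain threefolds from fiber products of elliptic surfaces. In every odd characteristic $p$ we use two dual generalized Kummer fibrations of dimension $2p-3$.
\end{abstract}
\maketitle

\section*{Introduction}

Derived equivalent complex projective threefolds have the same Hodge numbers by a theorem of Popa and Schnell \cite{PS}. Abuaf \cite{Ab} proved the invariance of the algebra $H^*(\OO)$ for complex varieties of dimension at most four. In positive characteristic the Hodge numbers of surfaces are derived invariants \cite{AnB}. However, Addington and Bragg \cite{AB} found in characteristic $3$ a Calabi--Yau threefold with a Fourier--Mukai partner satisfying $h^1(\OO)\neq0$. Here and below a \emph{Calabi--Yau variety} is a smooth projective variety $X$ with $\omega_X\cong\OO_X$ and $H^i(X,\OO_X)=0$ for $0<i<\dim X$.

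Their example is fibered in abelian surfaces with a polarization of type $(1,6)$ and is specific to the prime $3$. In an appendix to \cite{AB}, Petrov showed that $h^{0,3}$ of a smooth projective variety is not a derived invariant in any positive characteristic, with no Calabi--Yau condition imposed. This leaves open whether a Fourier--Mukai partner of a Calabi--Yau variety in characteristic $p\neq3$ must have the same Hodge numbers, or at least be Calabi--Yau again.

We show that both answers are negative for every $p$. We construct a Calabi--Yau variety $X$ and a derived equivalent variety $Y$ for which the sequences $h^i(\OO)$ are
\[
(1,0,\dots,0,1)\qquad\text{and}\qquad(1,1,\dots,1,1)
\]
respectively (Corollary \ref{cor:all}).

Section 1 treats $p=2$ and $p=5$, where we find threefolds (Theorem \ref{thm:three}). The variety $Y$ is the quotient of one of Schoen's fiber products \cite{Sch} by a translation of order $p$, and $X$ is the dual abelian fibration. Passing to the dual fibration is the method of \cite{Schn} and \cite{AB}, and rests on the work of Bridgeland and Maciocia \cite{BM}.

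Section 2 treats all odd primes at once, in dimension $2p-3$ (Theorem \ref{thm:odd}). The symmetric group $\fS_p$ acts on the kernel of the sum map $E^p\to E$ of an elliptic curve, and on the dual abelian variety. The two tangent representations are not isomorphic in characteristic $p$. We twist both abelian varieties by an $\fS_p$-cover of $\PP^{p-2}$ on which no $p$-cycle has a fixed point, and we resolve the singularities. The use of dual abelian varieties with a finite group action to change Hodge numbers goes back to Petrov's appendix. The combination of equivariant equivalences with the results of \cite{BKR} and \cite{Hai} appears in the work of Ploog \cite{Pl}. The cover is chosen so that the canonical bundle is trivial and the singularities are tame, although $p$ divides the order of the group.

\section{Quotients of fiber products and their duals}

We work over an algebraically closed field $k$ of characteristic $p>0$. We write $D(V)$ for the bounded derived category of coherent sheaves on $V$. All equivalences are exact and $k$-linear. The aim of this section is the following result.

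\begin{thm}\label{thm:three}
Let $p=2$ or $p=5$. There are a Calabi--Yau threefold $X$ and a smooth projective threefold $Y$ such that $D(X)\cong D(Y)$ and $h^i(Y,\OO_Y)=1$ for $0\le i\le3$.
\end{thm}

Both constructions of the paper need a criterion for a family of sheaves to define an equivalence, so we deal with it first.

\subsection{A criterion for equivalence}
Let a finite group $G$ act faithfully on a smooth connected projective variety $Z$ of dimension $n\ge2$. We call $(Z,G)$ \emph{admissible} if all stabilizers have order prime to $p$ and $\omega_Z$ has a nowhere vanishing invariant section. The order of $G$ itself may be divisible by $p$. Let $D^G(Z)$ be the bounded derived category of equivariant coherent sheaves.

By the condition on stabilizers, taking invariants is an exact functor from equivariant quasi-coherent sheaves on $Z$ to sheaves on $Z/G$. Hence equivariant cohomology is bounded. Moreover, for $\pi\colon Z\times T\to T$ with $T$ of finite type, the invariant direct image $R\pi^G_*$ preserves perfect complexes and commutes with base change. Serre duality takes the form
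\begin{equation}\label{eq:serre}
\Ext^i_G(F,F')\cong\Ext^{n-i}_G(F',F)^*.
\end{equation}
Indeed, put $C=R\Hom_Z(F,F')$. Then $R\Gamma(G,C\otimes V)$ is bounded for every simple $kG$-module $V$. As $kG$ is self-injective, $C$ is a perfect complex of $kG$-modules. Thus $R\Gamma(G,C^*)\cong R\Gamma(G,C)^*$, and \eqref{eq:serre} follows from duality on $Z$.

The next proposition is the argument of \cite{BM} and \cite{BKR}. Those papers work over $\mathbb{C}$, so we give the proof in our setting.

\begin{prop}\label{prop:crit}
Let $(Z,G)$ be admissible of dimension $n$. Let $X$ be an integral projective scheme of dimension $n$, and let $\cP$ be an equivariant coherent sheaf on $Z\times X$, flat over $X$. Assume that:
\begin{itemize}
\item[(a)] $\Hom_G(\cP_x,\cP_y)$ is $k$ for $x=y$ and is zero for $x\ne y$;
\item[(b)] the Kodaira--Spencer map $T_xX\to\Ext^1_G(\cP_x,\cP_x)$ is injective for every $x$;
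\item[(c)] the pairs $x\neq y$ with $\Ext^*_G(\cP_x,\cP_y)\ne0$ lie in a closed subset of $X\times X$ of dimension at most $n+1$.
\end{itemize}
Then $X$ is smooth, $\omega_X\cong\OO_X$, and the functor $\Phi\colon D(X)\to D^G(Z)$ with kernel $\cP$ is an equivalence.
\end{prop}

\begin{proof}
We use two results of commutative algebra. Let $R$ be a noetherian local ring containing a field. Let $0\to F_m\to\dots\to F_0\to0$ be a complex of finite free $R$-modules whose homology is nonzero and of finite length. The intersection theorem \cite{Ro} says that $m\ge\dim R$. If $m=\dim R$ and $H_0$ is the residue field, then $R$ is regular and $H_i=0$ for $i>0$, by \cite{BI}.

The sheaf $\cP$ is perfect, since it is flat over $X$ and $Z$ is smooth. So there is a perfect complex on $X\times X$ with derived fibers $R\Hom_G(\cP_x,\cP_y)$. By (a) and \eqref{eq:serre}, off the diagonal it is locally a complex of free modules in degrees $1,\dots,n-1$. By the intersection theorem, every component of its support there has dimension at least $2n-(n-2)=n+2$. Hence (c) gives
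\begin{equation}\label{eq:orth}
\Ext_G^*(\cP_x,\cP_y)=0\qquad\text{for }x\ne y.
\end{equation}

Let $q$ and $\pi$ be the projections of $Z\times X$ to $Z$ and $X$. The functor $\Phi$ has the left adjoint
\[
\Psi(F)=\bigl(R\pi_*^G R\mathcal{H}om(q^*F,\cP)\bigr)^\vee .
\]
Fix $y$ and put $Q=\Psi\Phi(\OO_y)=\Psi(\cP_y)$. We have $\Hom(Q,\OO_x[i])=\Ext^i_G(\cP_y,\cP_x)$. Thus $Q$ is supported at $y$, where it is a complex of free modules in degrees $-n,\dots,0$. Complete the counit to a triangle $C\to Q\to\OO_y$. The counit is nonzero, so $C$ has no cohomology in positive degrees. Consider the exact sequence
\[
\Hom(\OO_y,\OO_y)\to\Hom(Q,\OO_y)\to\Hom(C,\OO_y)\to\Ext^1(\OO_y,\OO_y)\to\Ext^1(Q,\OO_y).
\]
The first map is bijective by (a). The last one is the Kodaira--Spencer map, which is injective by (b). Therefore $\Hom(C,\OO_y)=0$, so $H^0(C)=0$ and $H^0(Q)=\OO_y$. By \cite{BI}, the scheme $X$ is smooth at $y$ and $Q\to\OO_y$ is an isomorphism.

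It follows that $\Phi$ is bijective on all Ext groups between skyscraper sheaves. These form a spanning class. Both categories have Serre functors, so $\Phi$ has both adjoints. Hence $\Phi$ is fully faithful \cite[Theorem 2.3]{Br}.

By \eqref{eq:serre}, the left and right orthogonals of the image coincide. So $D^G(Z)$ is the direct sum of the image and its orthogonal. The structure sheaf of a free orbit lies in one of the two summands. Every indecomposable equivariant vector bundle maps nontrivially to this sheaf, and so lies in the same summand. Since these bundles form a spanning class, the other summand is zero. Thus $\Phi$ is an equivalence. Comparing Serre functors gives $\omega_X\cong\OO_X$.
\end{proof}

We shall also use that the number
\begin{equation}\label{eq:hh}
h^1(V,\OO_V)+h^0(V,T_V)
\end{equation}
is a derived invariant of a smooth projective variety $V$. Indeed, the Hochschild cohomology $HH^*(V)=\Ext^*_{V\times V}(\OO_\Delta,\OO_\Delta)$ is a derived invariant \cite{Or}. The local-to-global spectral sequence gives an exact sequence
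\[
0\to H^1(\OO_V)\to HH^1(V)\to H^0(T_V)\to H^2(\OO_V)\to HH^2(V).
\]
The last map is injective, because evaluation on the object $\OO_V$ splits it. So \eqref{eq:hh} equals $\dim HH^1(V)$.

\subsection{The threefolds}

\begin{lem}\label{lem:surf}
For $p=2$ and $p=5$ there is a relatively minimal rational elliptic surface $S\to\PP^1$ with reduced fibers, at least three of them singular, and with a section $P$ of order $p$ such that:
\begin{itemize}
\item $P$ is disjoint from the zero section;
\item translation by $P$ permutes the components of every fiber transitively.
\end{itemize}
\end{lem}

\begin{proof}
For $p=2$ take
\[
y^2+txy=x^3+(t^4+t)x,\qquad \Delta=t^6(t^3+1)^2,\quad c_4=t^4 .
\]
There are three fibers of type $I_2$ over the cube roots of unity. At $t=0$ we have $b_2=t^2$, $a_6=0$ and $\operatorname{ord}b_8=2$, so Tate's algorithm gives type $III$. For $p=5$ take
\[
y^2+(1-t)xy-ty=x^3-tx^2,\qquad\Delta=t^5(t-3)^2,\quad c_4=(t-3)^4 .
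\]
There are fibers of type $I_5$ over $0$ and $\infty$, and a fiber of type $II$ over $3$.

In both cases $P=(0,0)$ has order $p$ and does not meet the zero section. Each reducible fiber has $p$ components, and $P$ passes through the singular point of the corresponding Weierstrass cubic. So $P$ generates the component group of that fiber.
\end{proof}

Let $(S',P')$ be obtained from $(S,P)$ by an automorphism of $\PP^1$, chosen so that $S$ and $S'$ have no common critical value. The fiber product $W=S\times_{\PP^1}S'$ is then smooth. The relative dualizing sheaves of $S$ and $S'$ are pulled back from $\OO(1)$, so $\omega_W\cong\OO_W$. The direct images of $\OO_W$ on $\PP^1$ are $\OO$, $\OO(-1)^2$ and $\OO(-2)$. Hence $W$ is a Calabi--Yau threefold, as in \cite{Sch}. Let $\ZZ/p$ act on $W$ through translation by $(P,P')$, and put $Y=W/(\ZZ/p)$.

\begin{lem}\label{lem:Y}
The variety $Y$ is smooth and projective, and $\omega_Y\cong\OO_Y$. We have $h^i(\OO_Y)=1$ for $0\le i\le3$ and $h^0(T_Y)=0$. The map $f\colon Y\to\PP^1$ has a section, all its fibers are integral, and its general fiber is an abelian surface.
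\end{lem}

\begin{proof}
Every fiber of $W$ has a factor which is a smooth elliptic curve, and the generator acts on this factor by a nonzero translation. So the action is free. The group $\ZZ/p$ has no nontrivial character over $k$, so the volume form of $W$ descends to $Y$. The Hochschild--Serre spectral sequence gives $H^i(\OO_Y)=H^i(\ZZ/p,k)=k$ for $i\le2$, and $h^3(\OO_Y)=1$ by duality. The assertions about $f$ follow from Lemma \ref{lem:surf}.

A vector field on $W$ projects to a vector field on $\PP^1$ which vanishes at every critical value. There are more than two such values, so the field on $W$ is vertical. The map $W\to\PP^1$ is smooth outside a set of codimension two, and there its relative tangent bundle is the pullback of $\OO(-1)^2$. Hence $h^0(T_W)=0$, and so $h^0(T_Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $N\to\PP^1$ be the relative moduli space of semistable sheaves on the fibers of $f$ with the Hilbert polynomial of the structure sheaf of a fiber. It is projective \cite{La}. Since the fibers are integral, these sheaves are torsion free of rank one, and hence stable. Universal sheaves exist \'etale locally on $N$. Scalars act with weight one on the determinant of their derived restriction to the section. After normalizing by this line bundle they glue to a universal sheaf; compare \cite{AK}.

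Let $U\subset N$ be the open subscheme given by the dual of the abelian scheme formed by the smooth fibers of $f$. Let $X$ be its schematic closure, an integral projective threefold. Let $\cP$ be the universal sheaf, regarded as a sheaf on $Y\times X$. We apply Proposition \ref{prop:crit} with $Z=Y$ and the trivial group.

Condition (a) follows from stability. For (b), suppose that a tangent vector to $N$ gives a trivial deformation of $\cP_x$ as a sheaf on $Y$. Then a local equation of the fiber annihilates the deformed sheaf, so the vector is vertical. It is therefore zero by the universal property of $N$. For (c), sheaves on different fibers have no Ext groups between them. The same holds for two distinct points of $U$ in one fiber, because a nontrivial line bundle in $\operatorname{Pic}^0$ of an abelian surface has no cohomology and the fiber has trivial normal bundle. The remaining pairs lie in finitely many products $X_t\times X_t$, each of dimension $4$. Thus $X$ is smooth, $\omega_X\cong\OO_X$ and $D(X)\cong D(Y)$.

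The invariance of \eqref{eq:hh} and Lemma \ref{lem:Y} now give
\[
h^1(\OO_X)+h^0(T_X)=1 .
\]
Let $\xi\in H^1(Y,\ZZ/p)\subset H^1(Y,\OO_Y)$ be the class of the cover $W\to Y$. This cover is connected over each smooth fiber $F$, so $\xi$ restricts to a nonzero element of $H^1(F,\OO_F)$. Tensoring with the first order deformation of $\OO_Y$ defined by $\xi$ gives a vector field on $N$, and this field is nonzero on $U$. It preserves the ideal of $X$, since that ideal consists of the functions vanishing on the open subscheme $U$. Hence $h^0(T_X)=1$ and $h^1(\OO_X)=0$. By duality $h^2(\OO_X)=0$.
\end{proof}

\section{Generalized Kummer fibrations}

A rational elliptic surface has no section of prime order $p\ge7$, so for the remaining primes we need fibers of higher dimension. Throughout this section $p$ is odd and $G=\fS_p$.

\begin{thm}\label{thm:odd}
There are a Calabi--Yau variety $X$ and a smooth projective variety $Y$, both of dimension $n=2p-3$, such that $D(X)\cong D(Y)$ and $h^i(Y,\OO_Y)=1$ for $0\le i\le n$.
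\end{thm}

We begin with the base of the fibrations. Consider the quotient map
\[
\rho\colon(\PP^1)^p\longrightarrow\Sym^p\PP^1=\PP^p .
\]
Let $B\cong\PP^{p-2}$ be a general linear subspace of codimension two in $\PP^p$, and let $\widetilde B=\rho^{-1}(B)$.

\begin{lem}\label{lem:base}
The scheme $\widetilde B$ is smooth and connected of dimension $p-2$, with trivial canonical bundle. All stabilizers of the action of $G$ on $\widetilde B$ have order prime to $p$. The general stabilizer is trivial, and outside a set of codimension two every nontrivial stabilizer is generated by a transposition.
\end{lem}

\begin{proof}
The image of the small diagonal is a curve, so $B$ avoids it. Thus the stabilizers are products of groups $\fS_m$ with $m<p$.

Stratify the rest of $(\PP^1)^p$ according to which coordinates coincide. On a stratum there are $r\ge2$ distinct points $b_i$ with multiplicities $m_i<p$. In a suitable affine coordinate, $\rho$ is given by $F=\prod(x-b_i)^{m_i}$. The derivatives $\partial F/\partial b_i=-m_iF/(x-b_i)$ are linearly independent, so $\rho$ is unramified on the stratum. Bertini's theorem holds for unramified morphisms in every characteristic. Hence the two equations of $\widetilde B$ have independent differentials on each stratum along their common zeros. So $\widetilde B$ is smooth and meets the stratum in dimension $r-2$. This also proves the last assertion.

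Finally, $\widetilde B$ is the intersection of two divisors of multidegree $(1,\dots,1)$. Adjunction gives $\omega_{\widetilde B}\cong\OO_{\widetilde B}$, and the Koszul complex gives $h^0(\OO_{\widetilde B})=1$.
\end{proof}

Let $E$ be any elliptic curve over $k$. Put
\[
A=\ker\bigl(E^p\xrightarrow{\ \mathrm{sum}\ }E\bigr),\qquad A'=E^p/E,
\]
where $E\subset E^p$ is the diagonal. These are dual abelian varieties of dimension $p-1$, and the duality is compatible with the permutation actions of $G$. We let $G$ act diagonally on
\[
Z=A\times\widetilde B\qquad\text{and}\qquad Z'=A'\times\widetilde B .
\]

\begin{lem}\label{lem:local}
The pairs $(Z,G)$ and $(Z',G)$ are admissible. The stabilizer $H$ of a point of $Z$ or $Z'$ is conjugate to a Young subgroup $\fS_{\lambda_1}\times\dots\times\fS_{\lambda_l}$, where $\sum\lambda_j=p$ and all $\lambda_j<p$. The tangent space $T$ at this point satisfies
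\[
T\oplus k^3\cong k^p\oplus k^p
\]
as a representation of $H$. Here $k^3$ is trivial and $k^p$ is the permutation representation.
\end{lem}

\begin{proof}
The stabilizer of $(a,b)\in Z$ consists of the permutations fixing the sequence of points $(a_i,b_i)\in E\times\PP^1$. It has the stated form by Lemma \ref{lem:base}. For a point of $Z'$ choose a representative $(a,b)$ with $a\in E^p$. If $\sigma$ fixes the point, then $\sigma a-a=(c,\dots,c)$ for some $c\in E(k)$. Summing the coordinates gives $pc=0$. The order of $\sigma$ also annihilates $c$, and it is prime to $p$ because $\sigma$ fixes $b$. So $c=0$, and the same description of the stabilizer applies.

The tangent spaces of $A$, $A'$ and $\widetilde B$ differ from $k^p$ by trivial representations of dimensions $1$, $1$ and $2$. For $\widetilde B$ this holds because its local equations are pulled back from $\PP^p$. Representations of $H$ are semisimple, so the formula for $T$ follows.

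Both $Z$ and $Z'$ have trivial canonical bundle, and $G$ acts on a volume form through a character. The space $B$ meets the discriminant hypersurface, so a transposition has a fixed point on $Z$ and on $Z'$. By the formula, it acts on the tangent space there with determinant $1$. Hence the character is trivial.
\end{proof}

Let $X$ be the closure of the set of free $G$-orbits in the Hilbert scheme of $p!$ points of $Z$, with its reduced structure. Define $Y$ in the same way from $Z'$. Both are integral and projective of dimension $n=2p-3$.

To study them we use Haiman's theorem \cite{Hai}. Let $\mathcal H_m$ be the Hilbert scheme of $m$ points of $\Aff^2$. Let $\mathcal I_m$ be the reduced fiber product of $\mathcal H_m$ and $(\Aff^2)^m$ over $\Sym^m\Aff^2$. The theorem states that
\begin{equation}\label{eq:haiman}
\mathcal I_m\longrightarrow\mathcal H_m\quad\text{is finite and flat of degree }m! .
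\end{equation}
It holds in characteristic zero and in characteristic $p>m$; for the latter case see \cite{Gr} and \cite{MRV}. In the same range, the fiber $\mathcal H_m^0$ of $\mathcal H_m$ over the cycle $m\cdot0$ has dimension $m-1$ \cite{Ia}. We need these facts only for $m<p$.

\begin{prop}\label{prop:mckay}
The varieties $X$ and $Y$ are smooth with trivial canonical bundle. There are equivalences $D(X)\cong D^G(Z)$ and $D(Y)\cong D^G(Z')$. Moreover,
\[
H^*(X,\OO_X)\cong H^*(Z/G,\OO),\qquad H^*(Y,\OO_Y)\cong H^*(Z'/G,\OO).
\]
\end{prop}

\begin{proof}
We treat $X$; the proof for $Y$ is identical. Let $\cP$ be the structure sheaf of the universal subscheme of $Z\times X$, and write $\cP_x=\OO_Z/I_x$. Taking invariants is exact, so $\pi_*^G\cP$ is flat over $X$ and commutes with base change. It has rank one, so
\begin{equation}\label{eq:inv}
H^0(\cP_x)^G=k\qquad\text{for all }x\in X .
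\end{equation}
In particular each $\cP_x$ is supported on a single orbit, and we get a morphism $\tau\colon X\to Z/G$.

We verify the conditions of Proposition \ref{prop:crit}. By \eqref{eq:inv}, an equivariant map $\cP_x\to\cP_y$ sends $1$ to a constant. If it is nonzero then $I_x\subset I_y$, and so $x=y$. This proves (a). The space $T_xX$ is contained in $\Hom_G(I_x,\cP_x)$. The latter injects into $\Ext^1_G(\cP_x,\cP_x)$, because $\Hom_G(\cP_x,\cP_x)\to\Hom_G(\OO_Z,\cP_x)$ is bijective. This proves (b). Sheaves with disjoint supports have no Ext groups between them, so for (c) it is enough to show that
\begin{equation}\label{eq:small}
\dim\,(X\times_{Z/G}X)\le n .
\end{equation}

Let $z\in Z$ have stabilizer $H$ as in Lemma \ref{lem:local}, and put $r=\sum(\lambda_j-1)$. The fixed locus of $H$ has dimension $n-2r$ at $z$. Thus \eqref{eq:small} will follow if the fiber of $\tau$ over the orbit of $z$ has dimension at most $r$.

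A subscheme in this fiber is determined by its part supported at $z$. This part is the flat limit of the $H$-orbit of an arc $\Spec k[[s]]\to Z$ centered at $z$, whose generic point has trivial stabilizer. Since $|H|$ is prime to $p$, the completion of $Z$ at $z$ is equivariantly isomorphic to the completion of $T$ at $0$. By Lemma \ref{lem:local}, we can embed $T$ equivariantly in $\prod_j(\Aff^2)^{\lambda_j}$. We fix these identifications.

The arc now gives an arc in $\prod_j\mathcal H_{\lambda_j}$, whose closed point lies in $\prod_j\mathcal H^0_{\lambda_j}$. By \eqref{eq:haiman}, the flat limit of the orbit is the fiber of $\prod_j\mathcal I_{\lambda_j}$ over that closed point. So the possible limits belong to a flat family parametrized by $\prod_j\mathcal H^0_{\lambda_j}$, which has dimension $r$. This proves \eqref{eq:small}, and Proposition \ref{prop:crit} applies.

Let $L\in D(X)$ correspond to $\OO_Z$ under the equivalence. Then $\Hom(L,\OO_x[i])=\Ext^i_G(\OO_Z,\cP_x)$, which is $k$ for $i=0$ and zero otherwise. Hence $L$ is a line bundle, and
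\[
H^*(X,\OO_X)=\Ext^*(L,L)=\Ext^*_G(\OO_Z,\OO_Z)=H^*(Z/G,\OO).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:equiv}
The categories $D(X)$ and $D(Y)$ are equivalent.
\end{cor}

\begin{proof}
The normalized Poincar\'e bundle on $A\times A'$ has a canonical $G$-linearization. Its pullback to $A\times A'\times\widetilde B$ defines a functor $D^G(Z)\to D^G(Z')$, whose adjoint is also given by an equivariant kernel. Whether the unit and the counit are isomorphisms can be checked after forgetting the group action. There they are isomorphisms by Mukai's theorem \cite{Mu}, applied over the base $\widetilde B$. The claim now follows from Proposition \ref{prop:mckay}.
\end{proof}

\subsection{Hodge numbers}
For a finite-dimensional representation $V$ of $G$ over $k$ put
\[
\cE(V)=(\rho_*\OO_{\widetilde B}\otimes V)^G .
\]
This is a reflexive sheaf on $B$, and the functor $\cE$ is exact by Lemma \ref{lem:base}. Let $k\subset k^p$ be the line of constant vectors, and let $V_0\subset k^p$ be the hyperplane of vectors with sum zero. The definitions of $A$ and $A'$ give
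\[
H^1(A,\OO_A)\cong k^p/k,\qquad H^1(A',\OO_{A'})\cong V_0 .
\]
In characteristic $p$ the line $k$ is contained in $V_0$. This is the source of the difference between $X$ and $Y$.

\begin{lem}\label{lem:bundles}
On $B=\PP^{p-2}$ we have
\[
\cE(k^p/k)\cong\OO(-1)^{p-1},\qquad\cE(V_0)\cong\OO\oplus\Omega^1_B .
\]
For $V=k^p/k$ and $V=V_0$, the natural maps $\bigwedge^i\cE(V)\to\cE(\bigwedge^iV)$ are isomorphisms.
\end{lem}

\begin{proof}
Taking invariants is exact over the complement of the image of the small diagonal in $\PP^p$, so it commutes with restriction to $B$. The quotient of $(\PP^1)^p$ by $G$ is $\PP^p$. Its quotient by $\fS_{p-1}$ is the universal divisor in $\PP^p\times\PP^1$, which has bidegree $(1,p)$. Hence $\cE(k)=\OO_B$, and $\cE(k^p)$ is the direct image of the structure sheaf of the universal divisor in $B\times\PP^1$. The ideal sequence of this divisor gives
\[
\cE(k^p/k)=\cE(k^p)/\OO_B\cong\OO(-1)\otimes H^1(\PP^1,\OO(-p))\cong\OO(-1)^{p-1}.
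\]

The sum of coordinates is well defined on $k^p/k$, and its kernel is $V_0/k$. Applying $\cE$ we get an exact sequence
\[
0\longrightarrow\cE(V_0/k)\longrightarrow\OO(-1)^{p-1}\longrightarrow\OO\longrightarrow0 .
\]
The surjection is given by $p-1$ linear forms without a common zero on $\PP^{p-2}$. They are therefore a basis of the linear forms, and this is the Euler sequence. So $\cE(V_0/k)\cong\Omega_B^1$. The bundle $\cE(V_0)$ is an extension of $\Omega^1_B$ by $\OO$, and it splits because $H^1(B,T_B)=0$.

For the last assertion, both sheaves are reflexive, so we may remove a set of codimension two. The map is clearly bijective where $G$ acts freely. By Lemma \ref{lem:base}, it remains to consider a point of $\widetilde B$ whose stabilizer is generated by a transposition. The transposition changes the sign of one local coordinate $u$ and fixes the others. Choose a basis $e_1,\dots,e_{p-1}$ of $V$ in which it changes the sign of $e_1$ only. After completion, $\cE(V)$ has the basis $ue_1,e_2,\dots,e_{p-1}$. The exterior products of these elements form a basis of $\cE(\bigwedge^iV)$.
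\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
By Proposition \ref{prop:mckay} and Corollary \ref{cor:equiv}, it remains to compute the cohomology of the structure sheaves of $Z/G$ and $Z'/G$. We use the Leray spectral sequences of the projections to $B$. Since taking invariants is exact, the higher direct images of the structure sheaves are $\cE(\bigwedge^iH^1(A,\OO))$ and $\cE(\bigwedge^iH^1(A',\OO))$.

For $Z/G$, Lemma \ref{lem:bundles} gives
\[
E_2^{j,i}=H^j\bigl(\PP^{p-2},\OO(-i)\bigr)^{\oplus\binom{p-1}{i}},\qquad0\le i\le p-1 .
\]
The only nonzero terms are $E_2^{0,0}$ and $E_2^{p-2,\,p-1}$. Their total degrees are $0$ and $n$, so $X$ is a Calabi--Yau variety.

For $Z'/G$ we get
\[
E_2^{j,i}=H^j\bigl(\PP^{p-2},\Omega^i\oplus\Omega^{i-1}\bigr).
\]
This space is one-dimensional when $0\le j\le p-2$ and $i-j\in\{0,1\}$, and it is zero otherwise. The differential $d_r$ lowers $i-j$ by $2r-1\ge3$, so all differentials vanish. Each total degree $0,1,\dots,2p-3$ occurs exactly once. Hence $h^i(Y,\OO_Y)=1$ for $0\le i\le n$.
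\end{proof}

\begin{cor}\label{cor:all}
Over every algebraically closed field of positive characteristic there are a Calabi--Yau variety $X$ of dimension $n\ge3$ and a smooth projective variety $Y$ such that $D(X)\cong D(Y)$ and
\[
h^i(X,\OO_X)=0,\qquad h^i(Y,\OO_Y)=1\qquad\text{for all }0<i<n .
\]
For $p\le5$ one can take $n=3$. The variety $X$ carries a nonzero global vector field.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:three} and \ref{thm:odd}. The last assertion follows from the invariance of \eqref{eq:hh}, which gives $h^0(T_X)=h^0(T_Y)+1$.
\end{proof}

\begin{rem}
The dimension of the examples grows with $p$. We do not decide whether there are examples of dimension three for $p\ge7$.
\end{rem}

\begin{ex}
In characteristic $5$ both constructions apply. They give the following two derived equivalent pairs.
\[
\begin{array}{c|c|c|c}
&\dim&h^i(\OO_X)&h^i(\OO_Y)\\ \hline
\text{Theorem \ref{thm:three}}&3&1,0,0,1&1,1,1,1\\
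\text{Theorem \ref{thm:odd}}&7&1,0,0,0,0,0,0,1&1,1,1,1,1,1,1,1
\end{array}
\]
\end{ex}

\begin{thebibliography}{99}

\bibitem{Ab} R. Abuaf, \emph{Homological units}, Int. Math. Res. Not. (2017).

\bibitem{AB} N. Addington and D. Bragg, \emph{Hodge numbers are not derived invariants in positive characteristic}, with an appendix by A. Petrov, Math. Ann. 387 (2023).

\bibitem{AK} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme II}, Amer. J. Math. 101 (1979).

\bibitem{AnB} B. Antieau and D. Bragg, \emph{Derived invariants from topological Hochschild homology}, Algebr. Geom. 9 (2022).

\bibitem{Br} T. Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999).

\bibitem{BI} T. Bridgeland and S. Iyengar, \emph{A criterion for regularity of local rings}, C. R. Math. Acad. Sci. Paris 342 (2006).

\bibitem{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

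\bibitem{BM} T. Bridgeland and A. Maciocia, \emph{Fourier--Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. 11 (2002).

\bibitem{Gr} M. Groechenig, \emph{Hilbert schemes as moduli of Higgs bundles and local systems}, Int. Math. Res. Not. (2014).

\bibitem{Hai} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

\bibitem{Ia} A. Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. 10 (1977), no. 188.

\bibitem{La} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004).

\bibitem{MRV} M. Melo, A. Rapagnetta and F. Viviani, \emph{Fourier--Mukai and autoduality for compactified Jacobians, II}, Geom. Topol. 23 (2019).

\bibitem{Mu} S. Mukai, \emph{Fourier functor and its application to the moduli of bundles on an abelian variety}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987).

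\bibitem{Or} D. Orlov, \emph{Derived categories of coherent sheaves and equivalences between them}, Russian Math. Surveys 58 (2003).

\bibitem{Pl} D. Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. 216 (2007).

\bibitem{PS} M. Popa and C. Schnell, \emph{Derived invariance of the number of holomorphic 1-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem{Ro} P. Roberts, \emph{Le th\'eor\`eme d'intersection}, C. R. Acad. Sci. Paris S\'er. I Math. 304 (1987).

\bibitem{Schn} C. Schnell, \emph{The fundamental group is not a derived invariant}, Derived categories in algebraic geometry, EMS Ser. Congr. Rep. (2012).

\bibitem{Sch} C. Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. 197 (1988).

\end{thebibliography}
\end{document}
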